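\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ff}{{\mathbb F}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of the extended order bound for AG codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended order bound of Duursma and Kirov rests on one inequality for the degree of a divisor. We prove that inequality by solving one system of linear equations and adding two effective divisors. The proof needs no lemmas, no dimensions of Riemann-Roch spaces, no differentials, and no Riemann-Roch theorem. As a by-product, we show that majority voting decodes two-point codes up to half the bound.
\end{abstract}

\section{Introduction}

To prove the main theorem of Duursma and Kirov \cite[Theorem 4.2]{DK} we return to the shift argument of van Lint and Wilson \cite{LW}. Duursma and Park \cite{DP} used it, together with duality, for the case of a single point. We show that duality can be left out and that what remains proves the full theorem.

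Throughout, $X$ is a smooth, projective, absolutely irreducible curve over a finite field $\ff$. Points are closed points and divisors are defined over $\ff$. Two divisors are disjoint if their supports are disjoint, and $\sim$ denotes linear equivalence. The space $L(B)$ consists of zero and the functions $f$ with $(f)+B \geq 0$. For $f \in L(B)$, we have $f \notin L(B-P)$ precisely when $f \neq 0$ and the effective divisor $(f)+B$ does not contain $P$.

Codes enter only in the applications. Let $D$ be a sum of $n$ distinct rational points, let $G$ be disjoint from $D$, and let $\alpha$ be evaluation at the points of $D$. The code $C_L(D,G)$ is $\alpha(L(G))$. The code $C_\Omega(D,G)$ consists of the residue vectors along $D$ of the differentials $\omega$ with $(\omega) \geq G-D$. Put $C=D-G$ for the first code and $C=G-K$ for the second, where $K$ is a canonical divisor. If a nonzero word has support $A$, with $0 \leq A \leq D$, then
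\begin{equation} \label{E:support}
A-C \sim E \quad \text{for some } E \geq 0.
\end{equation}
Indeed, take $E=(h)+G-D+A$ for the word of a function $h$, and $E=(\omega)-G+A$ for the word of a differential $\omega$.

\section{Coset bounds} \label{S:coset}

Order bounds \cite{FR}, \cite{Bee}, \cite{DP}, \cite{DK} sort the words of a code by the multiplicities of $E$ at chosen points, and they estimate $\deg A$ for each case separately. We use the notation of \cite{DK}. Write $B \in \Gamma_P$ if $L(B) \neq L(B-P)$. Thus
\[
B \in \Gamma_P ~\Leftrightarrow~ B \text{ is equivalent to an effective divisor that does not contain } P.
\]
For any divisor $C$ and any finite set $S$ of rational points, put
\begin{align*}
\Gamma_S(C) &= \{ B : B \in \Gamma_P \text{ and } B-C \in \Gamma_P \text{ for all } P \in S \}, \\
\Delta_P(C) &= \{ B : B \in \Gamma_P \text{ and } B-C \notin \Gamma_P \}.
\end{align*}
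A coset bound turns an increasing sequence of $w$ divisors $A_i \in \Delta_{P_i}(C)$ into the estimate $\deg A \geq w$. We know of two earlier methods of proof.

Duursma and Park \cite[Theorem 5.3]{DP} treat the case where all $P_i$ are equal. They move the sequence away from $A$ by a linear equivalence, and they attach a function and a differential to each $A_i$. A combination of the functions that vanishes on $A$ is then multiplied by one of the differentials. The Riemann-Roch theorem is needed twice, to produce the differentials and to interpret the product.

Duursma and Kirov \cite[Theorem 4.2]{DK} let $P_i$ vary, and they argue instead with the function $B \mapsto \dim L(B)-\dim L(B-A)$. Two lemmas show that it jumps at each $A_i$. Injections between quotient spaces show that it does not decrease between the jumps, and its last value is at most $\deg A$. Duursma, Kirov and Park \cite{DKP} also work with differences of dimensions. They place the theorem in a wider framework, which we do not reprove.

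\section{Proof of the extended order bound}

\begin{theorem} (Main theorem, Duursma-Kirov \cite{DK}) \label{T:main}
For $i=1,\ldots,w$, let $P_i \in S$ and $A_i \in \Delta_{P_i}(C)$, and assume that $A_{i-1} \leq A_i-P_i$ for $i \geq 2$. If an effective divisor $A \in \Gamma_S(C)$ is disjoint from $A_w-A_1$, then $\deg A \geq w$.
\end{theorem}

\begin{proof}
Choose $f_j \in L(A_j) \backslash L(A_j-P_j)$ and let $f = c_1 f_1 + \cdots + c_w f_w$, with unknowns $c_j \in \ff$. At a point $R$ with multiplicity $a>0$ in $A$, the divisors $A_1 \leq \cdots \leq A_w$ all have the same multiplicity $b$. So $\ord_R f \geq -b$, and requiring $\ord_R f \geq a-b$ imposes $a \deg R$ homogeneous linear equations on the $c_j$. Over all such $R$, this makes $\deg A$ equations.

If $\deg A < w$, take a nonzero solution and let $i$ be the last index with $c_i \neq 0$. Since $f_1, \ldots, f_{i-1} \in L(A_i-P_i)$, we have $f \in L(A_i) \backslash L(A_i-P_i)$. Thus $(f)+A_i$ is effective and does not contain $P_i$, and by the equations it is at least $A$. This shows that $A_i-A$ is equivalent to an effective divisor without $P_i$. By hypothesis, so is $A-C$. Adding the two divisors gives $A_i-C \in \Gamma_{P_i}$, contrary to $A_i \in \Delta_{P_i}(C)$.
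\end{proof}

Explicitly, for a local parameter $\pi$ at $R$, the equations at $R$ say that $\pi^b f$ is zero in the space ${\mathcal O}_R / \pi^a {\mathcal O}_R$, which has dimension $a \deg R$. So $A$ may contain multiple points and points of any degree.

Taking a vanishing combination and looking at its last term is the shift argument, in the form used in \cite{DP}. The closing addition is the semigroup property of $\Gamma_P$, which also underlies \cite[Lemma 4.3]{DK}. Our contribution is to see that these two steps suffice. The addition replaces the differentials and both uses of the Riemann-Roch theorem in \cite{DP}, and the sequence does not have to be moved. The contradiction involves only the point $P_i$ of the last term, so the other points are free to differ from it. The dimension function of \cite{DK}, its jumps, the maps between quotients and the iteration are therefore not needed either.

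\medskip

We comment on the hypothesis $A \geq 0$. It holds for supports of codewords, and it is implicit in \cite{DK}, where the quotients $L(A_i)/L(A_i-A)$ are formed. The theorem is false without it. The elliptic curve $y^2+y=x^3+x$ over $\ff_2$ has five rational points, which we label $R_k$, $k \in {\mathbb Z}/5$, according to the group law. Let $S=\{R_0\}$ and $C=R_1$. Then $A_1=0$ and $A_2=R_0+R_1 \sim 2R_3$ lie in $\Delta_{R_0}(C)$, and $A_1 \leq A_2-R_0$. The divisor $R_2+R_3-R_4 \sim R_1$ lies in $\Gamma_S(C)$ and is disjoint from $A_2-A_1$, but its degree is one.

One may also read disjointness as a condition on the class of $A$, namely that $A \in \Gamma_R$ for each point $R$ of $A_w-A_1$. This version follows by applying the same proof over $\overline{\ff}$. Extension of constants preserves degrees and the dimensions of the spaces $L(B)$ \cite[Theorem 3.6.3]{Sti}, hence all hypotheses. Over $\overline{\ff}$, finitely many proper subspaces $L(A-R)$ cannot cover $L(A)$, so the class contains an effective divisor disjoint from $A_w-A_1$.

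\medskip

Call a sequence $A_1, \ldots, A_w$ as in the theorem a \emph{chain of length $w$ for $C$}. The bound for codes is obtained in \cite[Section 4]{DK} and \cite{DKP} from a decomposition of semigroup ideals. It can also be read off from (\ref{E:support}).

\begin{corollary} (Duursma-Kirov bound) \label{C:DK}
Let $D$ be disjoint from $S$. Suppose that, for every divisor $\lambda \geq 0$ supported in $S$, there is a chain of length $w$ for $C+\lambda$ with $A_w-A_1$ disjoint from $D$. Then every nonzero word of the code has weight at least $w$.
\end{corollary}

\begin{proof}
Let $A$ be the support of the word, and let $\lambda$ be the part supported in $S$ of the divisor $E$ in (\ref{E:support}). Both $A$ and $E-\lambda \sim A-(C+\lambda)$ are effective and avoid $S$. So $A \in \Gamma_S(C+\lambda)$, and Theorem \ref{T:main} applies.
\end{proof}

With $S=\{P,Q\}$ and chains supported in $S$, this is the bound $d_{DK}$ that is computed in \cite[Section 5]{DK}.

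\section{Decoding of two-point codes}

This section is an application and plays no part in the proof above. Decoding up to half of $d_{DK}$ is stated as an open problem in the introduction of \cite{DKP}. The combinations $f$ in our proof can serve as error locators, and this settles the case of two points. We make no claim for $|S|>2$.

The method is majority voting \cite{FR}, \cite{Duu}, applied directly to evaluation codes as in \cite{GMR}, \cite{LBO}. The independence argument in the lemma below is that of \cite{AG}. What we add is that the vote decides at which of the two points to proceed. It suffices to treat $C_L(D,G)$, since every $C_\Omega(D,G)$ equals a code $C_L(D,G')$ with $D-G' \sim G-K$ \cite[Proposition 2.2.10]{Sti}.

\begin{theorem} \label{T:dec}
Let $S=\{P,Q\}$, and let $C_L(D,G) \neq 0$ satisfy the hypothesis of Corollary \ref{C:DK} with chains supported in $S$. After a precomputation that depends only on the code and the chains, any $t<w/2$ errors can be corrected by solving at most $(\deg G+1)\, w\, |\ff|$ linear systems of $n$ equations each.
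\end{theorem}

Let $y=\alpha(h)+e$ be the received word, with $h \in L(G)$ and $e$ of weight $t$. Take a chain for $C=D-G$ and functions $f_j$ as before. Put
\[
F_i = f_i + \langle f_1, \ldots, f_{i-1} \rangle \subseteq L(A_i) \backslash L(A_i-P_i),
\]
\[
W_i = C_L(D,G+A_i-P_i), \qquad W'_i = C_L(D,G+A_i),
\]
so that $W_i \subseteq W'_i \subseteq W_{i+1}$. We write $\ast$ for the coordinatewise product. The index $i$ \emph{accepts} a class $\bar u \in L(G)/L(G-P_i)$ if
\[
\alpha(f) \ast (y-\alpha(u)) \in W_i \quad \text{for some } f \in F_i.
\]
This does not depend on the representative $u$. There are at most $|\ff|$ classes, and each is tested with one linear system.

\begin{lemma} \label{L:votes}
At least $w-t$ indices accept the class of $h$. At most $t$ indices accept some other class.
\end{lemma}

\begin{proof}
All vectors $\alpha(f) \ast e$ lie in the space $\ff^n \ast e$ of dimension $t$. So, for at least $w-t$ indices $i$, the vector $\alpha(f_i) \ast e$ is a combination of the vectors $\alpha(f_j) \ast e$ with $j<i$. Then $\alpha(f) \ast e = 0$ for some $f \in F_i$, and $i$ accepts $\bar h$.

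Now let $i$ accept $\bar u \neq \bar h$ by means of $f$. Then $f(h-u)$ lies in $L(G+A_i)$ but not in $L(G+A_i-P_i)$. The kernel of $\alpha$ on $L(G+A_i)$ is
\[
L(A_i-C) = L(A_i-C-P_i) \subseteq L(G+A_i-P_i),
\]
so that $\alpha(f(h-u)) \in W'_i \backslash W_i$. Acceptance says that $\alpha(f) \ast e + \alpha(f(h-u)) \in W_i$. Hence $\alpha(f) \ast e \in W'_i \backslash W_i$. Such vectors, one for each $i$, are linearly independent, and there are at most $t$ of them.
\end{proof}

\begin{proof} \emph{(Theorem \ref{T:dec})}
For $R \in S$ and $\bar u \in L(G)/L(G-R)$, define the score
\begin{align*}
s(R,\bar u) = {}& \#\{ i : P_i=R \text{ and $i$ accepts } \bar u \} \\
 & - \#\{ i : P_i=R \text{ and $i$ accepts a class other than } \bar u \}.
\end{align*}
Lemma \ref{L:votes} gives $s(P,\bar h)+s(Q,\bar h) \geq w-2t > 0$. Let $\bar u \neq \bar h$ in $L(G)/L(G-P)$. An index that is counted positively for one of these two classes is counted negatively for the other, so
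\[
s(P,\bar u) \leq -s(P,\bar h) < s(Q,\bar h).
\]
The same holds with $P$ and $Q$ exchanged. Therefore any pair $(R,\bar u)$ of maximal score has $h-u \in L(G-R)$. Replace $y$ by $y-\alpha(u)$ and $G$ by $G-R$. This leaves $e$ unchanged and replaces $C$ by $C+R$, for which the hypothesis again supplies a chain. After $\deg G+1$ rounds the space of functions is zero and the remaining word is $e$.
\end{proof}

\end{document}
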